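# The iteration count of the convergent Born series for the Helmholtz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many iterations the convergent Born series needs to solve the heterogeneous Helmholtz equation at a large wavenumber $k$. The method inverts one damped constant-coefficient operator and treats the deviation of the medium explicitly. It is known to converge, but the linear growth of its iteration count has rested on a "pseudo-propagation" heuristic for homogeneous media. We first treat arbitrary bounded media without gain and show that the count equals a resolvent quantity, up to constants independent of $k$ and of the grid. This gives the sharp order $k$ for a class of discontinuous nontrapping media. We then treat smooth media and find the exact leading constant. The worst-case relative error stays near one until a number of iterations set by the ray that takes longest to reach the absorber. Just beyond that number it is smaller than every power of $1/k$. The result holds for the FFT implementation at any fixed resolution above two points per shortest wavelength.

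## 1. Introduction

Simulations in optics, ultrasound and seismology require the Helmholtz equation to be solved in media that are many wavelengths across. The classical Born series needs only the Green's function of a homogeneous medium, but it diverges for large or strong scatterers. Osnabrugge, Leedumrongwatthanakun and Vellekoop [12] removed this restriction by damping the reference medium and adding a pointwise preconditioner. Their *convergent Born series* costs two FFTs per step and stores only a few vectors.

The method was extended to Maxwell's equations in [9]. Vettenburg and Vellekoop [18] formulated it for general accretive systems, proved that each step is a strict contraction, and bounded the condition number of the preconditioned system. Jakobsen [7] gave a convergence criterion on general domains, and a different modified Born series is accelerated in [8]. For other Helmholtz iterations, wavenumber-explicit results are available; see [2, 4] for shifted preconditioners and [15, 16] for WaveHoltz.

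The speed of the convergent Born series is much less well understood than its convergence. In [12, Section 2.1] it is computed that a wave packet in a one-dimensional homogeneous medium of wavenumber $k_0$ advances by $2k_0/\varepsilon$ per iteration, where $\varepsilon$ is the damping. This is offered as an indication of the number of iterations needed. Estimates for a single step cannot confirm it, since they give at best order $k^2$ iterations (Remark 3.6). In this paper we prove the pseudo-propagation law, in the form it takes for heterogeneous media in any dimension. We know of no earlier proof even of an $O(k)$ bound for this method.

The problem we consider is
$$
-\Delta u-k^2m(x)u=f\quad\text{on }\mathbb T=(\mathbb R/2\pi\mathbb Z)^d,\qquad m=n+ib, \tag{1.1}
$$
where $n$ and $b$ are real and bounded. The function $b$ includes the absorbing layer that surrounds the physical domain. Fix a reference value $m_0\in\mathbb C$ and a number $\sigma>0$, and put
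$$
\varepsilon=\sigma k^2,\qquad V=k^2(m-m_0)-i\varepsilon,\qquad G=(-\Delta-k^2m_0-i\varepsilon)^{-1},\qquad \gamma=iV/\varepsilon .
$$
The convergent Born series is the iteration
$$
u^{j+1}=u^j+\gamma\big[G(Vu^j+f)-u^j\big]. \tag{1.2}
$$
Each step multiplies the error by $M=I-\gamma+\gamma GV$. For $u^0=0$, the $L^2$ operator norm $\|M^j\|$ is therefore the worst relative error after $j$ steps. For $0<\delta<1$ we define the iteration count
$$
J_\delta=\min\{j:\|M^j\|\le\delta\}\in\mathbb N\cup\{\infty\}.
$$
Our main result, Theorem 4.4, states that in a smooth medium
$$
J_\delta=(1+o(1))\,\sup_{\mathcal R}\int_{\mathcal R}\frac{\varepsilon}{2k\sqrt{n(x)}}\,d\ell\qquad(k\to\infty). \tag{1.3}
$$
Here $\mathcal R$ ranges over the geometric-optics ray segments contained in $\{b=0\}$, and $d\ell$ is arc length. The leading term does not depend on the tolerance, even when $\delta$ is a negative power of $k$.

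The proofs read (1.2) as a semi-implicit time step in which the fixed implicit operator dominates the explicit deviation. Energy arguments for such steps are familiar for parabolic equations [3, 10]. We combine one with Wei's weighted Plancherel argument [19] (see also [6]), a Morawetz multiplier as in [5], an escape function with a logarithmic weight as in the theory of resonances and damped waves [11, 17], and Gaussian beams [13].

Section 2 collects notation and facts about pseudodifferential operators. Section 3 treats bounded media and Section 4 treats smooth media. Section 5 evaluates (1.3) in two examples, and Section 6 concludes.

## 2. Notation and preliminaries

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathbb T)$, and set $h=1/k$. For operators, $O(h^r)$ refers to the operator norm, and $O(h^\infty)$ means $O(h^r)$ for every $r$. Constants $c,C>0$ never depend on $k$ or on the grid.

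For $N\in\mathbb N$, let $X_N$ be the span of the functions $e^{i\nu\cdot x}$ with $\nu\in\mathbb Z^d\cap[-N/2,N/2)^d$, and let $\Pi$ be the orthogonal projection onto $X_N$. An element of $X_N$ is determined by its values on the uniform grid with $N^d$ points, and its norm is a fixed multiple of the Euclidean norm of those values. For a function $g$, let $g_N$ be the operator on $X_N$ that multiplies the grid values by $g$. Then
$$
\|g_N\|\le\sup|g|,\qquad (g_N)^*=(\bar g)_N,\qquad g_N\ge0\ \text{ if } g\ge0 .
$$
The FFT implementation is (1.2) in $X_N$, with $m$ replaced by $m_N$. We include the undiscretized iteration by setting $X_\infty=L^2(\mathbb T)$ and $g_\infty=g$.

For $a\in C_c^\infty(\mathbb T\times\mathbb R^d)$, let $\operatorname{Op}(a)$ be its semiclassical Weyl quantization. Its $(\nu',\nu)$ entry in the Fourier basis is $\hat a(\nu'-\nu,\,h(\nu+\nu')/2)$, where the hat denotes Fourier coefficients in $x$. For $c=c_0|\xi|^2+c_1(x)$ with $c_0$ constant and $c_1$ smooth, put
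$$
\operatorname{Op}(c)=-c_0h^2\Delta+c_1,\qquad H_ca=\partial_\xi c\cdot\partial_xa-\partial_xc\cdot\partial_\xi a .
$$
We use the following standard facts [20, Chapters 4 and 5]. If $a$ is real, then $\operatorname{Op}(a)$ is self-adjoint and
$$
\inf a-o(1)\le\operatorname{Op}(a)\le\sup a+o(1). \tag{2.1}
$$
With $\operatorname{ad}_EY=[E,Y]$, we also have, for every $r\ge1$,
$$
\begin{gathered}
\operatorname{Op}(a)\operatorname{Op}(c)=\operatorname{Op}(ac)+O(h),\qquad
\operatorname{ad}_{\operatorname{Op}(a)}^{\,r}\operatorname{Op}(c)=O(h^r),\\
[\operatorname{Op}(a),\operatorname{Op}(c)]=ih\operatorname{Op}(H_ca)+O(h^2).
\end{gathered} \tag{2.2}
$$
These rules remain valid on the grid below the Nyquist frequency.

**Lemma 2.1.** *Fix $0<\kappa'<\kappa$ and let $N\ge2\kappa k$. Let $Q$ be the orthogonal projection onto the frequencies $h|\nu|\le\kappa'$.*

*(a) If $g$ is smooth, then $g_NQ=gQ+O(h^\infty)$.*

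*(b) If $a$ is supported in $\{|\xi|<\kappa\}$, then (2.1) and (2.2) hold in $X_N$. Here quantizations of compactly supported symbols are replaced by $\Pi\operatorname{Op}(\cdot)\Pi$, and $c_1$ by $(c_1)_N$.*

*Proof.* (a) Write $g=g'+g''$, where $g'$ contains the frequencies $h|\nu|<\kappa-\kappa'$. Then $\sup|g''|=O(h^\infty)$. The range of $g'Q$ lies in $X_N$, so $g'_NQ=g'Q$.

(b) Choose $\kappa''<\kappa'<\kappa$ so that $a$ is supported in $\{|\xi|\le\kappa''\}$. The $(\nu',\nu)$ entry of $\operatorname{Op}(a)$ vanishes unless $h|\nu+\nu'|\le2\kappa''$. If in addition $h|\nu|>\kappa'$, then $|\nu'-\nu|\ge2(1-\kappa''/\kappa')|\nu|$. The rapid decay of $\hat a$ gives
$$
\operatorname{Op}(a)(I-Q)(I-h^2\Delta)=O(h^\infty).
$$
By this estimate and its adjoint, both $\operatorname{Op}(a)$ and $\Pi\operatorname{Op}(a)\Pi$ equal $Q\operatorname{Op}(a)Q+O(h^\infty)$. The errors remain $O(h^\infty)$ after multiplication by $h^2\Delta$ on either side.

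Extend grid operators by zero on $X_N^\perp$. By (a) and its adjoint, the products of $\operatorname{Op}(a)$ and $\operatorname{Op}(c)$, in either order, agree with their grid versions up to $O(h^\infty)$. The same is then true of all iterated commutators. Finally, (2.1) is preserved under compression. ∎

From now on we omit the subscript $N$ and the projection $\Pi$ from operators on $X_N$.

## 3. The convergent Born series in bounded media

Throughout the paper we assume two conditions:

- **(i)** The medium has no gain: $b\ge0$.
- **(ii)** The damping dominates the deviation from the reference medium: $\beta:=\|m-m_0\|_\infty/\sigma<1$.

Define
$$
P_0=-h^2\Delta-n,\qquad P=P_0-ib,\qquad A=\frac i\sigma P,\qquad B=-\frac i\sigma(m-m_0).
$$
The domain $D(A)$ is $H^2(\mathbb T)\cap X_N$. The operator $A$ is the sum of a skew-adjoint operator and $b/\sigma$. It is therefore m-accretive, and $e^{-tA}$ is a contraction for $t\ge0$. Since $\|B\|\le\beta$, the operator $S=A+I-B$ is invertible and $\|S^{-1}\|\le(1-\beta)^{-1}$. We have $\gamma=I-B$ and $S=(i/\varepsilon)G^{-1}$, so
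$$
M=B+(I-B)S^{-1}(I-B). \tag{3.1}
$$

Lemmas 3.1 and 3.2 and Theorem 3.3 use only (3.1), the m-accretivity of $A$, and $\|B\|\le\beta<1$. They hold in any Hilbert space, and thus apply to the m-accretive systems of [18].

### 3.1. Stability and convergence

We begin with an energy identity, which refines the contractivity proved in [18].

**Lemma 3.1.** *Given $u$, put $v=S^{-1}(I-B)u$ and $w=u-v$. Then*
$$
Mu=v+Bw,\qquad u-Mu=(I-B)w=Av, \tag{3.2}
$$
$$
\|u\|^2-\|Mu\|^2=2\operatorname{Re}(Av,v)+\|w\|^2-\|Bw\|^2. \tag{3.3}
$$
*These identities require only that $S$ be invertible. Under our assumptions they give $\|Mu\|^2\le\|u\|^2-(1-\beta^2)\|w\|^2$.*

*Proof.* The equation $Sv=(I-B)u$ says that $Av=(I-B)w$. By (3.1), $Mu=Bu+(I-B)v=v+Bw$. Expanding $\|v+w\|^2-\|v+Bw\|^2$ gives (3.3). ∎

By (3.2), one iteration is a time step of length one for $y'+Ay=0$. The next estimate, of the type of Chernoff's lemma [1], bounds the error of this time stepping.

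**Lemma 3.2.** *For $u\in D(A)$ and $j\ge0$,*
$$
\|M^ju-e^{-jA}u\|\le4(1-\beta)^{-3/2}\sqrt j\,\|Au\|.
$$

*Proof.* Let $a=\|Au\|$, and decompose $e_j=M^ju=v_j+w_j$ as in Lemma 3.1. Since $w_0=S^{-1}Au$,
$$
Av_j=M^j(I-M)u=M^j(I-B)S^{-1}Au .
$$
Hence $\|Av_j\|\le2a/(1-\beta)$ and $\|w_j\|\le2a/(1-\beta)^2$.

Let $y(t)=e^{-tA}u$, so that $\|y'\|=\|Ay\|\le a$. Put $\bar y_j=\int_j^{j+1}y\,dt$ and $d_j=e_j-y(j)$. Then
$$
d_{j+1}-d_j=-A(v_j-\bar y_j),\qquad d_{j+1}+d_j=2(v_j-\bar y_j)+r_j,
$$
where $r_j=(I+B)w_j+2\bar y_j-y(j)-y(j+1)$. We have $\|r_j\|\le5a/(1-\beta)^2$ and $\|A(v_j-\bar y_j)\|\le3a/(1-\beta)$. Taking the inner product of the two equations and using accretivity gives
$$
\|d_{j+1}\|^2-\|d_j\|^2\le15a^2(1-\beta)^{-3}.
$$
Summing from $d_0=0$ proves the claim. ∎

The iteration count is governed by the resolvent of $A$ along a parabola. Set
$$
\Lambda=\max\Big\{1,\ \sup_{t\in\mathbb R\setminus\{0\}}\|(A+it+t^2)^{-1}\|\Big\}\in[1,\infty].
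$$

**Theorem 3.3.** *Under conditions (i) and (ii), for every $k$ and every $N\le\infty$,*
$$
\frac{(1-\beta)^3}{625}\,\Lambda\le J_{1/2}\le\frac{171}{1-\beta}\,\Lambda .
$$
*Moreover, $J_\delta\le J_{1/2}\lceil\log_2(1/\delta)\rceil$.*

*Proof.* The last statement follows from submultiplicativity of the norm.

For the upper bound, assume $\Lambda<\infty$. Then $\|v\|\le\Lambda\|(A+it+t^2)v\|$ for all real $t$, including $t=0$ by continuity. We first show that
$$
\|u\|\le K\|(\zeta-M)u\|\quad\text{for }|\zeta|=1,\qquad K=\frac{27\Lambda}{1-\beta}. \tag{3.4}
$$
Let $\|u\|=1$, $r=(\zeta-M)u$ and $\varrho=\|r\|/(1-\beta)$. We must show that $27\Lambda\varrho\ge1$, so we may assume $\varrho\le1/8$. Lemma 3.1 gives
$$
(1-\beta^2)\|w\|^2\le1-\|Mu\|^2\le2\|r\| .
$$
Thus $\|w\|\le\sqrt{2\varrho}\le1/2$ and $\|v\|\ge1/2$. With $z=\zeta-1$, (3.2) gives $Av=r-zu$, so
$$
|z|\le\|r\|+2\|w\|\le3.2\sqrt\varrho .
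$$
Take $t=\operatorname{Im}z$. Since $\operatorname{Re}z=-|z|^2/2$,
$$
(A+it+t^2)v=r-zw+\big(t^2+|z|^2/2\big)v .
$$
The right side has norm at most $5.6\varrho+15.4\varrho\|v\|\le27\varrho\|v\|$. This proves (3.4).

We now adapt the argument of [19] to discrete time. Let $J\ge2$, $e_j=M^je_0$ and $c_j=\sin(\pi j/J)$. Put $Y(\zeta)=\sum_{j=0}^Jc_je_j\zeta^{-j}$. Because $c_0=c_J=0$,
$$
(\zeta-M)Y(\zeta)=\sum_{j=0}^{J-1}(c_{j+1}-c_j)e_{j+1}\zeta^{-j}.
$$
The norms $\|e_j\|$ are nonincreasing, so (3.4) and Parseval's identity yield
$$
\|e_J\|^2\sum_jc_j^2\le K^2\|e_0\|^2\sum_j(c_{j+1}-c_j)^2=4K^2\sin^2\!\Big(\frac{\pi}{2J}\Big)\|e_0\|^2\sum_jc_j^2 .
$$
Hence $\|M^J\|\le\pi K/J$, and $J=\lceil2\pi K\rceil$ gives the upper bound.

For the lower bound we may assume $\Lambda>1$. Take $t\ne0$ and a unit vector $v$ with $\varrho:=\|(A+it+t^2)v\|\le1$. Accretivity gives $t^2\le\varrho$. Therefore $\|(A+it)v\|\le2\varrho$ and $\|Av\|\le3\sqrt\varrho$. It follows that
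$$
\|e^{-jA}v\|=\|e^{-j(A+it)}v\|\ge1-2j\varrho ,
$$
and by Lemma 3.2,
$$
\|M^jv\|\ge1-2j\varrho-12(1-\beta)^{-3/2}\sqrt{j\varrho}.
$$
This exceeds $1/2$ when $j\varrho\le(1-\beta)^3/625$. Letting $\varrho$ approach $1/\Lambda$ completes the proof. ∎

**Remark 3.4.** Let $R=\max\{1,\|A^{-1}\|\}$. A Neumann series for $|t|\le1/(4R)$, and accretivity for the remaining $t$, give $R\le\Lambda\le16R^2$. If $b=0$, then $A$ is skew-adjoint. Choosing $-it$ to be its spectral point nearest the origin gives $\Lambda\ge R^2$, so the count is of order $R^2$ in a lossless medium.

In nontrapping media the count is instead of order $k$, even when the coefficient is discontinuous.

**Theorem 3.5.** *Let $N=\infty$ and assume (i) and (ii). Suppose that $b\in C^2(\mathbb T)$, and that for some $0<r_0<r_1<\pi$ and $\mu>0$,*
$$
b>0\ \text{ on }[-\pi,\pi]^d\setminus\{|x|<r_0\},\qquad 2n+x\cdot\nabla n\ge\mu\ \text{ in }\mathcal D'(\{|x|<r_1\}).
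$$
*Then $J_{1/2}\le Ck$ for large $k$. If $m$ equals a positive constant on some ball, then also $J_{1/2}\ge ck$.*

*Proof.* We first show that, for small $h$,
$$
\|u\|\le Ch^{-1}\|Pu\|,\qquad u\in H^2(\mathbb T), \tag{3.5}
$$
with constants that depend on $n$ only through $\mu$ and $\|n\|_\infty$. Put $F=Pu$. We may assume $\|F\|\le\|u\|$, and then the real part of $(Pu,u)$ gives $h\|\nabla u\|\le C\|u\|$. The identities
$$
\operatorname{Im}(Pu,u)=-\int b|u|^2,\qquad
\operatorname{Re}(Pu,bu)=\int\Big(h^2b|\nabla u|^2-\tfrac{h^2}2(\Delta b)|u|^2-nb|u|^2\Big)
$$
imply
$$
W:=\int b\big(h^2|\nabla u|^2+|u|^2\big)\le C\big(\|F\|\|u\|+h^2\|u\|^2\big). \tag{3.6}
$$

Choose $\chi\in C_c^\infty(\{|x|<r_1\})$ with $0\le\chi\le1$ and $\chi=1$ on $\{|x|\le r_0\}$. Then $1-\chi+|\nabla\chi|\le Cb$. Put $Z=\chi x$ and $\mathcal Zu=Z\cdot\nabla u+\frac12(\operatorname{div}Z)u$. Integration by parts gives
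$$
\operatorname{Re}(P_0u,\mathcal Zu)=h^2\operatorname{Re}\sum_{i,l}\int\partial_iZ_l\,\partial_iu\,\partial_l\bar u-\frac{h^2}4\int(\Delta\operatorname{div}Z)|u|^2-\frac12\int n\operatorname{div}(x\chi|u|^2).
$$
Since $n$ is bounded, the hypothesis extends by mollification to the test function $\chi|u|^2\in W^{1,1}$. The last term, including its sign, is therefore at least $\int\chi(\mu/2-n)|u|^2$. Subtracting
$$
\operatorname{Re}(P_0u,\chi u)=\int\Big(h^2\chi|\nabla u|^2-\tfrac{h^2}2(\Delta\chi)|u|^2-\chi n|u|^2\Big),
$$
we obtain
$$
\frac\mu2\int\chi|u|^2\le\operatorname{Re}(F+ibu,\ \mathcal Zu-\chi u)+CW+Ch^2\|u\|^2 .
$$
The inner product is at most $Ch^{-1}(\|F\|\|u\|+W)$ in modulus, and $\int(1-\chi)|u|^2\le CW$. By (3.6),
$$
\|u\|^2\le Ch^{-1}\|F\|\|u\|+Ch\|u\|^2,
$$
which proves (3.5).

Replacing $A$ by $A+it$ replaces $n$ by $n-\sigma t$. For $|t|\le\mu/(4\sigma)$ the hypothesis still holds with $\mu/2$. Accretivity and (3.5) then give
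$$
\|(A+it+t^2)v\|\ge\|(A+it)v\|\ge ch\|v\|.
$$
For the remaining $t$, the left side is at least $t^2\|v\|\ge c\|v\|$. Hence $\Lambda\le Ck$.

If $m=n_1>0$ on a ball, take $v=\chi_1(x)e^{ik\sqrt{n_1}x_1}$, where $\chi_1\ne0$ is smooth and supported in that ball. Then $\|Av\|\le Ch\|v\|$, so $\Lambda\ge ck$. Both claims now follow from Theorem 3.3. ∎

The hypothesis on $n$ holds, for instance, for a star-shaped inclusion whose constant positive index is lower than that of the background.

**Remark 3.6.** For the function $v$ just constructed, put $w=(I-B)^{-1}Av$ and $u=v+w$. Then (3.3) gives $1-\|M\|\le Ck^{-2}$. So the bound $\|M^j\|\le\|M\|^j$ cannot certify fewer than order $k^2$ iterations.

**Remark 3.7.** The strict inequality in (ii), which is also assumed in [18], cannot be dropped. For $N=\infty$ the operator $G$ is compact, and hence so is $M^j-B^j$. The essential norm of the multiplication operator $B^j$ is $\beta^j$. Thus $\|M^j\|\ge\beta^j$, and $J_\delta=\infty$ when $\beta=1$.

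## 4. The convergent Born series in smooth media

We now add two conditions:

- **(iii)** The functions $n$ and $b$ belong to $C^\infty(\mathbb T)$, $n>0$, and the Hessian of $b$ vanishes on $\{b=0\}$.
- **(iv)** The grid satisfies $2\kappa k\le N\le\infty$ for a fixed $\kappa>\sqrt{\max n}$.

The Hessian condition is automatic when $\{b=0\}$ is the closure of an open set, as for a lossless domain surrounded by an absorbing layer. It is used only for the lower bound. Condition (iv) allows any fixed resolution above two points per shortest wavelength.

Let $p(x,\xi)=|\xi|^2-n(x)$, so that $P_0=\operatorname{Op}(p)$. Let $\varphi_t$ be the flow of
$$
x'=2\xi,\qquad \xi'=\nabla n(x).
$$
The *rays* are the trajectories in the compact set $\Sigma=\{p=0\}$. Regarding $b$ as a function on phase space, define
$$
T_*=\sup\{T\ge0:\ \text{for some }\rho\in\Sigma,\ b(\varphi_t(\rho))=0\text{ for all }t\in[0,T]\},
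$$
with $T_*=0$ if $b$ has no zeros. By compactness, $T_*<\infty$ exactly when every ray meets $\{b>0\}$. This is the geometric control condition of [14]. Since $|x'|=2\sqrt n$ on $\Sigma$, the supremum in (1.3) equals $\sigma T_*k$.

### 4.1. Convergence and the exact iteration count

We bound the error from above in Theorem 4.2 and from below in Theorem 4.3, and combine the two bounds in Theorem 4.4. The upper bound uses a symbol that approximates the time a ray has left before it is absorbed.

**Lemma 4.1.** *Let $T>T_*$ and $0<\eta<1/4$. There is a symbol $g\in C_c^\infty$, supported in $\{|\xi|<\kappa\}$, with $0\le g\le T$ and the following property. For small $h$ and all $v\in D(A)$,*
$$
-(\operatorname{Op}(H_pg)v,v)\ge(1-2\eta)\|v\|^2-C\big(\|Av\|^2+(bv,v)\big). \tag{4.1}
$$

*Proof.* Since $T>T_*$, the function $\int_0^Tb\circ\varphi_s\,ds$ is positive on $\Sigma$. By compactness it is at least some $c>0$ on $\{|p|\le\delta_0\}$, where $\delta_0>0$ is also chosen so small that $\max n+\delta_0<\kappa^2$. Choose $\omega>0$ with $e^{-\omega c}\le\eta$. Choose $\chi\in C_c^\infty((-\delta_0,\delta_0))$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Define
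$$
F_t=\exp\Big(-\omega\int_0^tb\circ\varphi_s\,ds\Big),\qquad g=\chi(p)\int_0^TF_t\,dt .
$$
This symbol has the stated support and bounds. Since $H_pF_t=\partial_tF_t+\omega bF_t$,
$$
-H_pg=\chi(p)-\chi(p)F_T-\omega bg,\qquad 0\le\chi(p)F_T\le\eta. \tag{4.2}
$$

We next prove the elliptic estimate
$$
\|v-\operatorname{Op}(\chi(p))v\|\le C\big(\|P_0v\|+h\|v\|\big). \tag{4.3}
$$
Take a real $\theta\in C_c^\infty(\{|\xi|<\kappa\})$ that equals one for $|\xi|^2\le\max n+\delta_0$. The function $z=v-\operatorname{Op}(\theta)v$ contains only frequencies with $|h\nu|^2\ge\max n+\delta_0$. Hence $(P_0z,z)\ge\delta_0\|z\|^2$. Because $[\operatorname{Op}(\theta),P_0]=O(h)$, this gives $\|z\|\le C(\|P_0v\|+h\|v\|)$.

The symbol $\theta-\chi(p)$ vanishes near $\Sigma$. It therefore equals $ap$ for a smooth $a$ with compact support in $\{|\xi|<\kappa\}$. By (2.2) and Lemma 2.1,
$$
\operatorname{Op}(\theta-\chi(p))=\operatorname{Op}(a)P_0+O(h),
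$$
and (4.3) follows.

Combining (4.2), (4.3), (2.1) and $\operatorname{Op}(bg)=\operatorname{Op}(g)b+O(h)$, we get
$$
-(\operatorname{Op}(H_pg)v,v)\ge(1-\eta-o(1))\|v\|^2-C\big(\|P_0v\|+\|bv\|\big)\|v\|.
$$
Finally, $\|P_0v\|\le\sigma\|Av\|+\|bv\|$ and $\|bv\|^2\le\|b\|_\infty(bv,v)$. Young's inequality gives (4.1). ∎

**Theorem 4.2.** *Assume (i)–(iv) and $T_*<\infty$. For every $s>\sigma T_*$ and every $q>0$ there is $k_1$, independent of $N$, such that*
$$
\|M^j\|\le k^{-qj/k}\qquad\text{for all }k\ge k_1\text{ and all }j\ge sk .
$$

*Proof.* Choose $T>T_*$ and $0<\eta<1/4$ such that
$$
c_*:=1-4\eta-\sigma(T+\eta)/s>0 .
$$
Let $g$ be given by Lemma 4.1, and put
$$
E=\operatorname{Op}(g),\qquad\lambda=\frac{q\sigma}{c_*}\log k,\qquad\tau=\frac{\lambda h}\sigma .
$$
Note that $\tau\to0$ as $k\to\infty$. The operator $E$ is bounded and self-adjoint. It maps $X_N$ into $D(A)$, so $e^{tE}$ preserves $D(A)$ for all real $t$. For an operator $Y$, write $Y_\lambda=e^{\lambda E}Ye^{-\lambda E}$.

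For $Y=A$ or $Y=B$, Taylor's formula in $\lambda$ gives
$$
\Big\|Y_\lambda-Y-\sum_{r=1}^{L-1}\frac{\lambda^r}{r!}\operatorname{ad}_E^{\,r}Y\Big\|\le e^{2\lambda\|E\|}\frac{\lambda^L}{L!}\|\operatorname{ad}_E^{\,L}Y\|.
$$
The exponential is bounded by a fixed power of $k$, whereas $\operatorname{ad}_E^{\,r}Y=O(h^r)$ for each $r$. Taking $L$ large but fixed, we obtain
$$
A_\lambda=A+\lambda[E,A]+O(\tau^2)=A+O(\tau),\qquad B_\lambda=B+O(\tau). \tag{4.4}
$$
By (2.2),
$$
[E,A]=-\frac h\sigma\operatorname{Op}(H_pg)+\frac1\sigma[E,b]+O(h^2),
$$
and $[E,b]$ is skew-adjoint. For large $k$, (4.1) and (4.4) therefore give
$$
\begin{aligned}
\operatorname{Re}(A_\lambda v,v)&\ge\frac1\sigma(bv,v)+\tau(1-2\eta)\|v\|^2-C\tau\big(\|Av\|^2+(bv,v)\big)-C\tau^2\|v\|^2\\
&\ge\tau(1-3\eta)\|v\|^2-C\tau\|A_\lambda v\|^2 .
\end{aligned} \tag{4.5}
$$

The last term of (4.5) is absorbed by the dissipation of the iteration itself. Indeed, $M_\lambda$ is given by (3.1) with $A_\lambda$ and $B_\lambda$ in place of $A$ and $B$, and $S_\lambda$ is invertible. So (3.2) and (3.3) apply to this pair. In the resulting decomposition $u=v+w$, for large $k$,
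$$
\|A_\lambda v\|=\|(I-B_\lambda)w\|\le2\|w\| .
$$
Hence, for large $k$,
$$
\|u\|^2-\|M_\lambda u\|^2\ge2\tau(1-3\eta)\|v\|^2+(1-\beta^2-C\tau)\|w\|^2\ge2\tau(1-4\eta)\|u\|^2 .
$$
The last step uses $(1-\eta)\|u\|^2\le\|v\|^2+\eta^{-1}\|w\|^2$. We conclude that $\|M_\lambda\|\le e^{-\tau(1-4\eta)}$.

By (2.1), $\|e^{\lambda E}\|\,\|e^{-\lambda E}\|\le e^{\lambda(T+\eta)}$ for large $k$. For $j\ge sk$ it follows that
$$
\|M^j\|\le\exp\Big(\lambda(T+\eta)-(1-4\eta)\frac{\lambda j}{\sigma k}\Big)\le\exp\Big(-\frac{c_*\lambda j}{\sigma k}\Big)=k^{-qj/k}.\qquad∎
$$

For the lower bound we follow a wave packet along a ray. The packet must be stretched and given a suitable quadratic phase, so that the error in Lemma 3.2 stays small over order $k$ steps.

**Theorem 4.3.** *Assume (i)–(iv). If $0<s<\sigma T_*$, then $\|M^{\lfloor sk\rfloor}\|\to1$ as $k\to\infty$, uniformly in $N$.*

*Proof.* Put $T=s/\sigma$. There is a ray $(x(t),\xi(t))$ with $b(x(t))=0$ for $0\le t\le T$. Lift it to $\mathbb R^d$, extend the coefficients periodically, and write $y=x-x(t)$.

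Since $|\xi(0)|^2=n(x(0))>0$, there is a real symmetric matrix $\Gamma_1$ with $2\Gamma_1\xi(0)=\nabla n(x(0))$. Fix $\eta>0$ and solve
$$
\Gamma'+2\Gamma^2=\nabla^2n(x(t)),\qquad\Gamma(0)=\Gamma_1+i\eta I .
$$
For symmetric initial data with positive definite imaginary part, this Riccati equation has a solution for all $t$ with the same two properties [13]. Define the Gaussian beam
$$
\psi=h^{-d/4}a(t)e^{i\Phi/h},\qquad\Phi=\int_0^t2n(x(t'))\,dt'+\xi(t)\cdot y+\tfrac12\,y\cdot\Gamma(t)y .
$$
Here $a'=-a\operatorname{tr}\Gamma$, and $a(0)$ is chosen so that $\psi(0)$ has unit norm in $L^2(\mathbb R^d)$. Direct differentiation gives
$$
(ih\partial_t-P_0)\psi=\big[n-\partial_t\Phi-\nabla\Phi\cdot\nabla\Phi+ih(a'/a+\operatorname{tr}\Gamma)\big]\psi .
$$
By the equations for $x$, $\xi$, $\Gamma$ and $a$, the bracket is $n$ minus its second-order Taylor polynomial at $x(t)$. It is thus $O(|y|^3)$. By (i) and (iii), $b$ and its first two derivatives vanish at $x(t)$, so $b=O(|y|^3)$ as well. Therefore
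$$
\|(ih\partial_t-P_0)\psi\|+\|b\psi\|\le C_\eta h^{3/2},\qquad0\le t\le T. \tag{4.6}
$$
Since $P_0$ is self-adjoint, this implies $\|\psi(t)\|=1+O(h^{1/2})$.

At $t=0$, the choice of $\Gamma_1$ gives
$$
P_0\psi=\big[2i\eta\,\xi(0)\cdot y+O(|y|^2+h)\big]\psi .
$$
Under the density $|\psi(0)|^2$, the vector $y$ is centered Gaussian with covariance $hI/(2\eta)$. Thus
$$
\|P\psi(0)\|\le\big(2\eta\|n\|_\infty h\big)^{1/2}+C_\eta h. \tag{4.7}
$$

Now periodize $\psi$. This commutes with $P_0$ and $b$, and it changes the norms above by $O(h^\infty)$. The Fourier coefficients of the periodized beam are samples of the Fourier transform of a Gaussian, and are bounded by $C_\eta\exp(-c_\eta|h\nu-\xi(t)|^2/h)$. Those of its time derivative obey the same bound up to a polynomial factor in $k$ and $|\nu|$.

Take $Q$ as in Lemma 2.1, with $\sqrt{\max n}<\kappa'<\kappa$. Since $|\xi(t)|^2\le\max n$, the functions $(I-Q)\psi$, $(I-Q)\partial_t\psi$ and $(I-Q)\Delta\psi$ are all $O(h^\infty)$. By Lemma 2.1(a), the estimates (4.6) and (4.7) hold for $\Psi=Q\psi\in X_N$ with the grid operators. Also $\|\Psi(t)\|=1+O(h^{1/2})$.

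Because $P=-i\sigma A$, (4.6) gives $\|\partial_t\Psi+\sigma kA\Psi\|\le C_\eta h^{1/2}$. Duhamel's formula yields
$$
\|e^{-\sigma ktA}\Psi(0)-\Psi(t)\|\le C_\eta h^{1/2},\qquad0\le t\le T .
$$
Take $j=\lfloor sk\rfloor$ and $t=j/(\sigma k)$. By Lemma 3.2 and (4.7),
$$
\|M^j\Psi(0)\|\ge1-C\sqrt\eta-C_\eta h^{1/2},
$$
where $C$ does not depend on $\eta$. Let $k\to\infty$ and then $\eta\to0$. Since $\|M^j\|\le1$, the theorem follows. ∎

Together the two bounds give the pseudo-propagation law.

**Theorem 4.4.** *Assume (i)–(iv). Let $\delta\in(0,1)$ be fixed, or let $\delta=k^{-r}$ with $r>0$ fixed. Then*
$$
\lim_{k\to\infty}\frac{J_\delta}{k}=\sigma T_*\in[0,\infty],
$$
*uniformly over the grids allowed by (iv). In particular, $J_\delta=O(k)$ if and only if every ray meets $\{b>0\}$.*

*Proof.* The norms $\|M^j\|$ are nonincreasing in $j$. If $0<s<\sigma T_*$, Theorem 4.3 gives $J_\delta>\lfloor sk\rfloor$ for large $k$. If $s>\sigma T_*$, Theorem 4.2 with $q$ large enough gives $J_\delta\le\lceil sk\rceil$ for large $k$. ∎

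**Remark 4.5.** The theorem has three practical consequences when $0<T_*<\infty$.

1. If $N$ is proportional to $k$, the discrete system is solved to relative error $k^{-r}$ in $O(k^{d+1}\log k)$ operations and $O(k^d)$ memory.
2. The limit depends on $m_0$ only through condition (ii). The asymptotically best choice is therefore the center of the smallest disk containing the range of $m$, with $\sigma$ slightly larger than its radius. This justifies the choice made in [18].
3. Multiplying the update in (1.2) by a relaxation factor $0<\alpha\le1$ is the same as replacing $(m_0,\sigma)$ by $(m_0+i\sigma-i\sigma/\alpha,\ \sigma/\alpha)$. This replaces $B$ by $(1-\alpha)I+\alpha B$ and so preserves (ii). The relaxed iteration has the limit $\sigma T_*/\alpha$.

## 5. Examples

We evaluate the limit in two media. In both, $b$ is smooth and vanishes exactly on a compact set $\Omega\subset(-\pi,\pi)^d$. Outside $\Omega$, the coefficient $n$ is any smooth positive periodic extension.

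### 5.1. A homogeneous domain

Let $\Omega$ be a convex body of diameter $D$, with $n=1$ on $\Omega$. Rays in $\Omega$ are straight and have speed $2$. Thus $T_*=D/2$ and
$$
J_\delta=(1+o(1))\,\frac{D}{2k/\varepsilon}.
$$
This is the diameter divided by the pseudo-propagation distance of [12].

### 5.2. A graded lens

Let $\Omega=\{|x|\le r\}$ with $d\ge2$ and $0<r<\sqrt2$, and let $n=2-|x|^2$ on $\Omega$. Rays in $\Omega$ are arcs of orbits of $x'=2\xi$, $\xi'=-2x$ with $|x|^2+|\xi|^2=2$. Along such an orbit $(|x|^2)''=16(1-|x|^2)$, so
$$
1-|x(t)|^2=a\cos(4t-t_0),\qquad0\le a\le1 .
$$
For $r<1$, the longest stay in $\Omega$ occurs for $a=1$. Hence
$$
\frac{J_\delta}{k}\to\frac\sigma2\arccos(1-r^2).
$$
This limit increases to $\sigma\pi/4$ as $r\uparrow1$. For $r\ge1$, the circular ray $|x|=1$ stays in $\Omega$ forever, and $J_\delta/k\to\infty$. An arbitrarily small enlargement of the lossless region can therefore destroy the linear bound.

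## 6. Conclusion

We have characterized the iteration count of the convergent Born series, up to constants, in every bounded medium without gain. In smooth media we have found its exact leading term, both for the continuous iteration and for the FFT implementation. The slowest part of the error travels along rays at $2k\sqrt n/\varepsilon$ per iteration, and the iteration finishes when the last ray reaches the absorber.

These results concern the iteration error only. They do not address the errors caused by the grid or by the absorbing layer. The exact constant for discontinuous coefficients and for Maxwell's equations remains open, as does the precise growth of the count in absorbing media with trapped rays.
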